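# A short proof of the optimal limiting embeddings for Δ-reduced Sobolev spaces in $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Fontana and Morpurgo on functions with integrable Laplacian: the sharp bounds for their decreasing rearrangements, and the identification of the smallest rearrangement invariant space containing them. The constants $1$ and $2^{-2/n}$ both come from a single application of Hölder's inequality. Talenti's comparison theorem is not used.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a nonempty bounded open set. For bounded $f$, let $Gf\in W_0^{1,2}(\Omega)$ be the weak solution of $-\Delta u=f$. The operator $G$ extends boundedly from $L^1(\Omega)$ to $W_0^{1,1}(\Omega)$ (see [S], or Remark 2 below). The Δ-reduced Sobolev spaces, normed by $\|\Delta u\|_1$, are

$$W^{2,1}_\Delta(\Omega)=\{Gf:\ f\in L^1(\Omega)\},\qquad W^{2,1}_{\Delta,0}(\Omega)=\text{the closure of }C_0^\infty(\Omega)\text{ in }W^{2,1}_\Delta(\Omega).\tag{1}$$

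In [FM] the first space is written as $\{u\in W_0^{1,1}(\Omega):\Delta u\in L^1(\Omega)\}$, and solutions in that class are taken to be unique. When they are, the two definitions agree. When they are not, the inequality of [FM] is false on the larger class and has to be read with (1); see Remark 1.

Write $u^*$ for the decreasing rearrangement of $u$. Write $N_V^*$ for that of the Green function of a ball of volume $V$, with pole at the center. The estimates in question have the form

$$u^*(t)\le\kappa\,N^*_{|\Omega|}(t)\,\|\Delta u\|_1.\tag{2}$$

Alberico and Ferone [AF] obtained (2) on $W^{2,1}_\Delta$ with $\kappa=1$. Cassani, Ruf and Tarsi [CRT] found that $\kappa=\frac12$ suffices for nonnegative or radial elements of $W^{2,1}_{\Delta,0}$. Fontana and Morpurgo [FM, Theorem 1] proved that the best constant on all of $W^{2,1}_{\Delta,0}$ is $2^{-2/n}$.

Our first aim is to reprove this theorem, including all its sharpness statements. The proof in [FM] uses Sard's theorem to approximate $\{u>0\}$ and $\{u<0\}$ by smooth sets. It solves an auxiliary Dirichlet problem on each set, applies Talenti's comparison theorem [T1] to both solutions, and maximizes the resulting bound over the volumes of the two sets.

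Treating the two nodal sets separately goes back to [T2]. Bucur and Laugesen [BL] have recently done so for $L^p$ comparisons with mean-zero data, and they point out that truncations make any regularity of these sets unnecessary. They also end with an optimization over the two volumes. Tang and Wang [TW] prove the case $\kappa=1$, $\Omega=\mathbb R^n$ by capacities and the Pólya–Szegő inequality. We know of no proof of the whole theorem other than the one in [FM].

We start from the classical differential inequality of Maz'ya [M2] and Talenti [T1] for a distribution function, and include its short derivation. The simplification is to *add the inequalities for $u^+$ and $u^-$ before integrating*. The nodal volumes then never appear, and Hölder's inequality gives

$$u^*(t)\le N^*_{|\Omega|}(t)\,\big(\|f^+\|_1^q+\|f^-\|_1^q\big)^{1/q},\qquad f=-\Delta u,\quad q=\frac n{n-2},\tag{3}$$

where the last factor is a maximum if $n=2$. This estimate, which we have not seen elsewhere, contains both $\kappa=1$ and $\kappa=2^{-2/n}$.

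From [FM] we keep the use of $\int\Delta u=0$, the radial test functions, and the idea of subtracting two translates of such a function. We move the translates far apart in $\mathbb R^n$ and afterwards dilate into $\Omega$, which avoids computing their distribution function.

Our second aim is to reprove [FM, Theorem 2], which identifies the optimal rearrangement invariant target and refines results of Alberico and Cianchi [AC]. Adapting ideas from [CP], the proof in [FM] builds a majorizing potential for each element of the target. We need only one norm inequality for bounded functions. It settles the cases with and without the Fatou property together.

## 2. Sharp rearrangement inequalities for $W^{2,1}_\Delta(\Omega)$ and $W^{2,1}_{\Delta,0}(\Omega)$

Recall that $u^*(t)=\inf\{s\ge0:|\{|u|>s\}|\le t\}$, and that $u^*\le\liminf u_j^*$ whenever $u_j\to u$ a.e. [BS, Ch. 2, Prop. 1.7].

Let $B_1$ be the unit ball, and let $D_\sigma$ be the ball of volume $\sigma$ centered at $0$. Thus $x\in\partial D_{\sigma(x)}$ for $\sigma(x)=|B_1||x|^n$. The perimeter of $D_\sigma$ is

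$$P(\sigma)=\gamma\,\sigma^{1-1/n},\qquad\gamma=n|B_1|^{1/n}.$$

Our only geometric tool is the isoperimetric inequality, in its Sobolev form [FF], [M1]:

$$\gamma\|v\|_{n/(n-1)}\le\|\nabla v\|_1,\qquad v\in W_0^{1,1}(\Omega).\tag{4}$$

In this notation,

$$N_V^*(t)=\int_t^V\frac{d\sigma}{P(\sigma)^2}=\begin{cases}\dfrac1{4\pi}\log\dfrac Vt&\text{if }n=2,\\[2mm]\dfrac n{(n-2)\gamma^2}\Big(t^{-\frac{n-2}n}-V^{-\frac{n-2}n}\Big)&\text{if }n\ge3.\end{cases}\tag{5}$$

For $n\ge3$ we allow $V=\infty$, and $E(x)=N_\infty^*(\sigma(x))$ is the Newtonian kernel. In these dimensions $W^{2,1}_{\Delta,0}(\Omega)$ also makes sense for unbounded $\Omega$, as the completion of $C_0^\infty(\Omega)$. Its elements are functions: since $u=E*(-\Delta u)$ for $u\in C_0^\infty$ and $E\in L^1+L^\infty$, Cauchy sequences converge in $L^1_{\rm loc}(\mathbb R^n)$.

Elements of $W^{2,1}_{\Delta,0}(\Omega)$ are extended by zero, and are called *radial* if the extension is radial about some point. By approximation, they satisfy $\Delta u\in L^1(\mathbb R^n)$ and $\int\Delta u=0$. Hence

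$$\|(\Delta u)^+\|_1=\|(\Delta u)^-\|_1=\tfrac12\|\Delta u\|_1.\tag{6}$$

**Theorem 1** (Fontana–Morpurgo). *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded, and let $0<t\le|\Omega|$.*

*a) If $u\in W^{2,1}_\Delta(\Omega)$, then*

$$u^*(t)\le N^*_{|\Omega|}(t)\|\Delta u\|_1.\tag{7}$$

*b) If $u\in W^{2,1}_{\Delta,0}(\Omega)$, then*

$$u^*(t)\le2^{-2/n}N^*_{|\Omega|}(t)\|\Delta u\|_1.\tag{8}$$

*If in addition $u$ is nonnegative or radial, then*

$$u^*(t)\le\tfrac12N^*_{|\Omega|}(t)\|\Delta u\|_1.\tag{9}$$

*For $n\ge3$, part b) remains true for unbounded $\Omega$.*

*c) Let $Y(\Omega)$ be either the set of nonnegative elements or the set of radial elements of $W^{2,1}_{\Delta,0}(\Omega)$. With all suprema taken over $u\ne0$,*

$$\sup_{u\in X,\ 0<t<|\Omega|}\frac{u^*(t)}{N^*_{|\Omega|}(t)\|\Delta u\|_1}=\begin{cases}1&\text{if }X=W^{2,1}_\Delta(\Omega),\\2^{-2/n}&\text{if }X=W^{2,1}_{\Delta,0}(\Omega),\\\frac12&\text{if }X=Y(\Omega).\end{cases}\tag{10}$$

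*For every ball $B$ and every fixed $t\in(0,|B|]$,*

$$\sup_{u\in W^{2,1}_\Delta(B)}\frac{u^*(t)}{\|\Delta u\|_1}=N^*_{|B|}(t),\qquad\sup_{u\in Y(B)}\frac{u^*(t)}{\|\Delta u\|_1}=\tfrac12N^*_{|B|}(t).\tag{11}$$

*For $n\ge3$ and every fixed $t>0$,*

$$\sup_{u\in W^{2,1}_{\Delta,0}(\mathbb R^n)}\frac{u^*(t)}{\|\Delta u\|_1}=2^{-2/n}N^*_\infty(t).\tag{12}$$

**Remark 1.** The class $\{u\in W_0^{1,1}(\Omega):\Delta u\in L^1(\Omega)\}$ equals the first space in (1) exactly when $W_0^{1,1}(\Omega)$ contains no nonzero harmonic function. To see this, consider $u-G(-\Delta u)$. The condition holds for smooth $\Omega$ [BSt], but not for every $\Omega$. For instance, the Green function of $B_1$ with pole at $0$ is harmonic in $B_1\setminus\{0\}$, and truncating it and cutting off near $0$ shows that it lies in $W_0^{1,1}(B_1\setminus\{0\})$. A nonzero harmonic function violates (7). So part a) covers every $\Omega$ for which the literal statement in [FM] is true.

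**Proof of Theorem 1.**

*The inequalities.* Let $u$ be as in a) or b). Put $f=-\Delta u$, $a_\pm=\|f^\pm\|_1$ and $M=(a_+^q+a_-^q)^{1/q}$, with $q$ as in (3). We claim that

$$u^*(t)\le M\,N^*_{|\Omega|}(t),\qquad(u^+)^*(t)\le a_+N^*_{|\Omega|}(t).\tag{13}$$

This gives (7), since $M\le\|f\|_1$. Under (6) we have $M=2^{1/q-1}\|f\|_1=2^{-2/n}\|f\|_1$ and $a_+=\frac12\|f\|_1$. So the claim also gives (8), and (9) for $u\ge0$.

By approximation and the lower semicontinuity of rearrangements, it suffices to prove (13) when $\Omega$ and $f$ are bounded and $u\in W_0^{1,2}(\Omega)$. (For unbounded $\Omega$, each approximant is supported in a bounded open subset, and $N_V^*$ increases with $V$.)

Let $\mu_\pm(s)=|\{\pm u>s\}|$. For $s,h>0$, test the equation with $v=\min\{(u-s)^+,h\}$ to get

$$\|\nabla v\|_2^2=\int fv\le a_+h.$$

We have $v=h$ on $\{u>s+h\}$, and $\nabla v=0$ a.e. outside $\{s<u\le s+h\}$. Hence (4) and the Cauchy–Schwarz inequality give

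$$h\,P\big(\mu_+(s+h)\big)\le\|\nabla v\|_1\le\Big(a_+h\,\big(\mu_+(s)-\mu_+(s+h)\big)\Big)^{1/2}.\tag{14}$$

Square, divide by $h^2$ and let $h\to0$. Doing the same for $-u$, we obtain, with $p=2-\frac2n$,

$$\gamma^2\mu_\pm^p=P(\mu_\pm)^2\le a_\pm|\mu_\pm'|\qquad\text{for a.e. }s>0.\tag{15}$$

The distribution function of $|u|$ is $\mu=\mu_++\mu_-$, and $|\mu'|=|\mu_+'|+|\mu_-'|$ a.e. Since $\frac1p+\frac1{pq}=1$, Hölder's inequality for two-term sums yields

$$\gamma^{2/p}\mu\le\big(a_+|\mu_+'|\big)^{1/p}+\big(a_-|\mu_-'|\big)^{1/p}\le\big(M|\mu'|\big)^{1/p},\qquad\text{that is,}\quad P(\mu)^2\le M|\mu'|.\tag{16}$$

On the interval $0<s<u^*(t)$ we have $t<\mu(s)\le|\Omega|$. There the nondecreasing function $s\mapsto MN^*_{|\Omega|}(\mu(s))$ takes values in $[0,MN^*_{|\Omega|}(t)]$. By (5) and (16), its derivative is at least $1$ a.e. The length $u^*(t)$ of the interval is therefore at most $MN^*_{|\Omega|}(t)$. The same argument applied to $\mu_+$, using (15), proves the other half of (13).

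*Radial functions.* After a translation, write $u(x)=U(\sigma(x))$. The divergence theorem, applied to mollifications of $u$, shows that $U\in C^1(0,\infty)$ and

$$P(\sigma)^2\,U'(\sigma)=\int_{D_\sigma}\Delta u.\tag{17}$$

By (6), $|U'|\le aP^{-2}$ with $a=\frac12\|\Delta u\|_1$. If $\Omega$ is a centered ball, one integration gives (9).

For general $\Omega$, put $m(\sigma)=|\Omega\cap D_\sigma|\le\sigma$. Then $m'=1$ where $U\ne0$, and $U'=0$ a.e. where $U=0$. Thus $|U'|\le a\,m'P(m)^{-2}$ a.e. on $\{m>0\}$. Also $\liminf_{\sigma\to\infty}|U(\sigma)|=0$, since the sets $\{|u|>s\}$, $s>0$, have finite measure by (8). Integrating from $\sigma$ to $\infty$ gives $|U(\sigma)|\le aN^*_{|\Omega|}(m(\sigma))$.

For $t<|\Omega|$, choose $\sigma$ with $m(\sigma)=t$. Then $|u|\le aN^*_{|\Omega|}(t)$ outside the set $\Omega\cap D_\sigma$ of measure $t$, which is (9). For $t=|\Omega|$ both sides vanish.

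*Sharpness of $1$ and $\frac12$.* Only the lower bounds in c) remain. Let $\phi\ge0$ be smooth on $[0,V]$ and zero near $0$, and define

$$u_\phi(x)=\int_{\sigma(x)}^V\frac{\phi(r)}{P(r)^2}\,dr,\qquad x\in D_V.$$

This function is smooth, nonnegative, radially nonincreasing, and zero on $\partial D_V$. By (17), $-\Delta u_\phi=\phi'(\sigma(x))$. Therefore

$$\|\Delta u_\phi\|_1=\int_0^V|\phi'|,\qquad u_\phi^*(t)=\int_t^V\phi\,P^{-2}.$$

Let $0<\tau<b<V$. If $\phi$ rises monotonically to $1$ on $[0,\tau]$ and then stays at $1$, we obtain $w_\tau\in W^{2,1}_\Delta(D_V)$ with

$$\|\Delta w_\tau\|_1=1,\qquad w_\tau^*(\tau)=N_V^*(\tau).\tag{18}$$

If instead $\phi$ stays at $1$ on $[\tau,b]$ and then falls monotonically, vanishing near $V$, we obtain a nonnegative radial $v_\tau\in C_0^\infty(D_V)$ with

$$\|\Delta v_\tau\|_1=2,\qquad v_\tau^*(t)\ge N_b^*(\max\{t,\tau\})\quad\text{for }0<t\le b.\tag{19}$$

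Taking $\tau=t$ and letting $b\uparrow V$ proves (11) for $t<V$. The case $t=V$ is trivial.

For general $\Omega$, translate so that some $D_V\subset\Omega$, and fix $b<V$. Then $v_\tau\in Y(\Omega)$. Let $\rho\ge0$ be $-\Delta w_\tau$ extended by zero. The function $G\rho\in W^{2,1}_\Delta(\Omega)$ has norm $1$, and it dominates $w_\tau$ on $D_V$ by the weak maximum principle. As $t=\tau\to0$, both $N_V^*(t)/N^*_{|\Omega|}(t)$ and $N_b^*(t)/N^*_{|\Omega|}(t)$ tend to $1$. This proves the first and third cases of (10), and the second case when $n=2$.

*Sharpness of $2^{-2/n}$ for $n\ge3$.* Fix $t>0$, $\tau>t/2$ and $\varepsilon>0$, and take $w_\tau$ with $V=\infty$. It is at least $N_\infty^*(\tau)$ on $D_\tau$, and equals $E$ outside $D_\tau$. Fix $z$ so large that $D_\tau$ and $z+D_\tau$ are disjoint and

$$g=w_\tau-w_\tau(\cdot-z)$$

satisfies $|g|\ge N^*_\infty(\tau)-\varepsilon$ on both balls.

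Choose $\eta\in C_0^\infty(\mathbb R^n)$ equal to $1$ near $0$, and put $u(x)=\eta(x/R)\,g(x)$. At infinity $g=O(|x|^{1-n})$ and $\nabla g=O(|x|^{-n})$, so $\|\Delta u\|_1=2+O(1/R)$. For large $R$ we have $u=g$ on the two balls. Their total volume exceeds $t$, so $u^*(t)\ge N_\infty^*(\tau)-\varepsilon$. Letting $R\to\infty$, then $\varepsilon\to0$ and $\tau\downarrow t/2$, we find

$$\sup_{u\in C_0^\infty(\mathbb R^n)}\frac{u^*(t)}{N_\infty^*(t)\|\Delta u\|_1}\ge\frac{N_\infty^*(t/2)}{2N_\infty^*(t)}=2^{-2/n}.\tag{20}$$

This proves (12). The quotient on the left of (20) is unchanged when $(u,t)$ is replaced by $(u(\lambda\,\cdot),\lambda^{-n}t)$. For large $\lambda$, the dilated function is supported in $\Omega$ and $\lambda^{-n}t<|\Omega|$. Since $N^*_{|\Omega|}\le N^*_\infty$, the second case of (10) follows. ///

**Remark 2.** The classical bound $\|\nabla Gf\|_1\le C\|f\|_1$, used to define (1), can also be read off from this proof. Let $f$ be bounded with $\|f\|_1\le1$. Summing the second inequality in (14) over $s=h=2^k$ gives

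$$\|\nabla u^\pm\|_1\le\sum_{k\in\mathbb Z}\big(2^k\mu_\pm(2^k)\big)^{1/2}.$$

The sum is bounded independently of $f$, because (13) for bounded data gives $\mu_\pm(s)\le C\min\{1,s^{-r}\}$ for some $r>1$.

## 3. The smallest target spaces

Let $\Omega$ be open and bounded, and put

$$K(t)=1+N^*_{|\Omega|}(t),\qquad[u]=\sup_{0<t<|\Omega|}\frac{u^*(t)}{K(t)}.$$

Define

$$\Lambda(\Omega)=\{u:[u]<\infty\},\qquad\Lambda^0(\Omega)=\Big\{u\in\Lambda(\Omega):\lim_{t\to0}\frac{u^*(t)}{K(t)}=0\Big\}.$$

Since $\frac1t\int_0^tK\le CK(t)$, these sets do not change if $u^*$ is replaced by $u^{**}(t)=\frac1t\int_0^tu^*$. By (5), they are therefore the spaces $L_{\exp}$ and $L_{\exp,0}$ of [FM] when $n=2$, and the spaces $L^{\frac n{n-2},\infty}$ and $L_0^{\frac n{n-2},\infty}$ when $n\ge3$.

As in [KPS] and [FM], a *rearrangement invariant (r.i.) space* is an ideal Banach lattice $X$ of measurable functions on $\Omega$ in which membership and norm depend only on the distribution function. It has the *Fatou property* if $0\le u_k\uparrow u$ and $\sup_k\|u_k\|_X<\infty$ imply that $u\in X$ and $\|u_k\|_X\uparrow\|u\|_X$. With the norm $\sup u^{**}/K$, both $\Lambda$ and $\Lambda^0$ are r.i. spaces, and $\Lambda$ has the Fatou property.

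We use two basic facts about a nonzero r.i. space, neither of which requires the Fatou property [KPS, Ch. II, §4]:

- If $v\in X$ and $u^*\le v^*$, then $u\in X$ and $\|u\|_X\le\|v\|_X$.
- There are continuous inclusions $L^\infty(\Omega)\subset X\subset L^1(\Omega)$.

**Theorem 2** (Fontana–Morpurgo). *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded. Then*

$$W^{2,1}_{\Delta,0}(\Omega)\subset W^{2,1}_\Delta(\Omega)\subset\Lambda^0(\Omega).$$

*Every r.i. space $X$ that contains $W^{2,1}_{\Delta,0}(\Omega)$ contains $\Lambda^0(\Omega)$. If $X$ also has the Fatou property, then it contains $\Lambda(\Omega)$.*

**Proof of Theorem 2.** Let $u=Gf$, and write $f=f_1+f_2$ with $f_1$ bounded and $\|f_2\|_1<\varepsilon$. The weak maximum principle, with a paraboloid as barrier, shows that $Gf_1$ is bounded. By (7),

$$u^*\le\|Gf_1\|_\infty+\varepsilon K.$$

Since $K(t)\to\infty$ as $t\to0$ and $\varepsilon$ is arbitrary, $u\in\Lambda^0(\Omega)$.

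Now suppose that $W^{2,1}_{\Delta,0}(\Omega)\subset X$. We claim that

$$\|u\|_X\le C\,[u]\qquad\text{for every bounded }u.\tag{21}$$

Both spaces embed continuously in $L^1$, so the closed graph theorem gives a constant $A$ with $\|v\|_X\le A\|\Delta v\|_1$ on $W^{2,1}_{\Delta,0}(\Omega)$. Take the functions $v_\tau$ of (19), for a fixed ball in $\Omega$ and a fixed $b$. Since $N_b^*+K(b)=K$ on $(0,b]$ and $K$ is decreasing,

$$\big(v_\tau+K(b)\big)^*(t)\ge\min\{K(t),K(\tau)\},\qquad0<t<|\Omega|.$$

If $u$ is bounded and $[u]\le1$, the right side dominates $u^*(t)$ as soon as $K(\tau)\ge\|u\|_\infty$. Hence $\|u\|_X\le2A+K(b)\|1\|_X$, which proves (21).

Finally, let $u\in\Lambda(\Omega)$ and $u_k=\min\{|u|,k\}$. By (21), $\|u_k\|_X\le C[u]$. So $u\in X$ if $X$ has the Fatou property.

If $u\in\Lambda^0(\Omega)$, put $t_k=|\{|u|>k\}|$, so that $t_k\to0$. For $j>k$, the function $u_j-u_k$ lies between $0$ and $|u|$ and vanishes outside a set of measure $t_k$. By (21),

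$$\|u_j-u_k\|_X\le C\sup_{0<t<t_k}\frac{u^*(t)}{K(t)}\longrightarrow0\qquad\text{as }k\to\infty,$$

where an empty supremum is $0$. Thus $u_k$ converges in $X$, hence in $L^1$, and its limit is $|u|$. So $u\in X$, whether or not $X$ has the Fatou property. ///
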